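\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}{Notation}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\Fin}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Poset}{{\mathbb P}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ASF}{A(\Sym/\Fin)}
\newcommand{\wl}{\vartriangleleft}
\newcommand{\bl}{\blacktriangleleft}

\title[Towers and Maximal Abelian Subgroups]{Towers and Maximal Abelian
Subgroups of the Symmetric Group Modulo the Finite Permutations}
\author{Claude}
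\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Definitions}
A maximal Abelian subgroup of a Polish group is closed, so it is either
countable or of cardinality $2^{\aleph_0}$. This argument is lost on passing
from the symmetric group of the integers to its quotient by the permutations
of finite support. The quotient has many countable maximal Abelian subgroups:
Cornulier \cite[Section 11.B]{Co} has shown that every countable Abelian group
which is neither locally finite nor virtually cyclic occurs as one. The
uncountable ones were studied by Shelah and Stepr\={a}ns \cite{SS}, who found
that their sizes depend on set theory. It will be determined here exactly when
there is one of size $\aleph_1$.

\begin{notat}
The symmetric group on $\N$ is denoted by $\Sym$, and the subgroup of
permutations with finite support by $\Fin$. A permutation of a subset of $\N$
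is extended by the identity when convenient. The symbols $=^*$ and
$\subseteq^*$, and the word ``almost'', allow finitely many exceptions. An
integer $n$ is identified with $\{0,\ldots,n-1\}$.
\end{notat}

\begin{defin}
Following \cite{SS}, let $\ASF$ be the least size of an uncountable maximal
Abelian subgroup of $\Sym/\Fin$.
\end{defin}

\begin{defin}
A \emph{pseudointersection} of a family of sets is an infinite set almost
contained in each of them. The cardinal $\pp$ is the least size of a family of
subsets of $\N$ which has infinite finite intersections but no
pseudointersection. A \emph{tower} will mean a sequence
$\{T_\alpha\}_{\alpha<\omega_1}$ of infinite subsets of $\N$, with no
pseudointersection, such that $T_0=\N$ and, for $\beta<\alpha$,
$T_\alpha\subseteq^*T_\beta$ and $T_\beta\setminus T_\alpha$ is infinite.
\end{defin}

By a theorem of Rothberger \cite{Ro}, a tower exists if $\pp=\aleph_1$. The
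other cardinal invariants mentioned below, and their values in the standard
models, can be found in \cite{Bl}.

Shelah and Stepr\={a}ns proved that $\pp\leq\ASF\leq\mathfrak a$, and that
$\ASF=\aleph_1<\mathfrak a$ in the iterated Laver model. They
asked\footnote{Numbers refer to the arXiv version of \cite{SS}.} whether the
lower bound can be improved (Question~7.1) and whether a subgroup witnessing
$\ASF=\aleph_1<\mathfrak a$ can be torsion free (Question~7.6). No progress on
these questions seems to have been published. The main result below is the
following theorem of ZFC:
\[
\ASF=\aleph_1\quad\text{if and only if}\quad\pp=\aleph_1 .
\]
Thus the only feature of the Laver model needed to make $\ASF$ small is that
it contains a tower. Moreover, no cardinal invariant which can be larger than
$\aleph_1$ while $\pp=\aleph_1$ is a provable lower bound for $\ASF$. This
excludes $\mathfrak h$, $\mathfrak s$ and all ten invariants of Cicho\'n's
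diagram.

Section~2 gives a short proof of the known lower bound. Section~3 constructs,
from a tower, a maximal Abelian subgroup which is free Abelian of rank
$\aleph_1$. This proves the main result and answers Question~7.6 positively.
In Section~4 a different construction shows that the subgroup can instead be
the direct sum of $\aleph_1$ copies of any non-trivial finite Abelian group.
The main result implies that $\ASF=\pp$ whenever $2^{\aleph_0}\leq\aleph_2$,
and suggests that this equality might always hold. It is shown in Section~5
that it consistently fails, assuming the consistency of a measurable cardinal.
Whether that assumption is needed is not settled here, and is among the
questions of Section~6.

\section{A lower bound}
The following is Theorem~3.2 of \cite{SS}. The proof given here avoids the
analysis of orbits used there.

\begin{propo}[Shelah and Stepr\={a}ns]\label{p:low}
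$\ASF\geq\pp$.
\end{propo}
\begin{proof}
Let $H\subseteq\Sym$ be the preimage of an uncountable maximal Abelian
subgroup, and suppose that $|H|<\pp$. For finite $F\subseteq H$ let $Z(F)$ be
the centralizer of $F$ in $\Sym$. Each member of $H$ has only countably many
conjugates in $H$, so $Z(F)\cap H$ has countable index in $H$.

Suppose first that $Z(F)\cap\Fin$ is trivial for some $F$. Then $P=Z(F)\cap H$
is Abelian, because its commutators lie in $Z(F)\cap\Fin$. Its closure
$\overline P$ in the topology of pointwise convergence is Abelian too. Choose
a countable $C\subseteq H$ with $H=CP$. The members of $\overline P$ which
almost commute with all of $C$ form a Borel set containing the uncountable set
$P$. By maximality this set is contained in $H$. Hence $|H|=2^{\aleph_0}$, a
contradiction.

Otherwise the sets $(Z(F)\cap\Fin)\setminus\{1\}$ form a filter base on the
countable set $\Fin$. If $n\geq3$ and $F$ contains all transpositions of $n$,
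then $Z(F)$ fixes $n$ pointwise. So these sets are infinite, and they have a
pseudointersection $\{\theta_i\}_{i\in\N}$, which can be thinned out to have
disjoint supports. Each $h\in H$ commutes with almost all $\theta_i$, and
hence almost commutes with $\prod_{i\in X}\theta_i$ for every $X\subseteq\N$.
Again $|H|=2^{\aleph_0}$.
\end{proof}

\section{$\ASF=\aleph_1$ whenever $\pp=\aleph_1$}
The proof in \cite{SS} that $\ASF\leq\mathfrak a$ puts a shift on each member
of a maximal almost disjoint family. The almost disjoint family used here need
not be maximal. To compensate, the cycles of countably many shifts at a time
will be tied together.

Fix a tower and let $a_\alpha=\N\setminus T_\alpha$. Every infinite set has
infinite intersection with some $a_\alpha$. The sets
$r_\xi=a_{\xi+1}\setminus a_\xi$ are infinite and almost disjoint. Identify
each $r_\xi$ with $\Z^2$, and let $\sigma_\xi$ and $\tau_\xi$ be the
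translations of $r_\xi$ by $(1,0)$ and $(0,1)$. The set $\Z\times\{j\}$ is
\emph{row} $j$ of $r_\xi$. The first lemma is an instance of the rigidity of
one-ended actions studied in \cite{Co}.

\begin{lemma}\label{l:plane}
If $\pi\in\Sym$ almost commutes with $\sigma_\xi$ and $\tau_\xi$ then there
are unique $m,n\in\Z$ such that $\pi=^*\sigma_\xi^m\tau_\xi^n$ on $r_\xi$.
\end{lemma}
\begin{proof}
Almost every point moved by $\sigma_\xi$ is sent by $\pi$ to a point moved by
$\sigma_\xi$. Hence, outside a large square in $r_\xi$, the vector $\pi(x)-x$
is defined and has the same value at adjacent points. The complement of a
square in $\Z^2$ is connected.
\end{proof}

\begin{defin}
Let $J\subseteq\omega_1$. A permutation $s$ of $b\subseteq\N$ is a
\emph{$J$-weave} if:
\begin{enumerate}
\item $r_\xi\subseteq^*b$ and $s=^*\sigma_\xi$ on $r_\xi$ for each $\xi\in J$;
\item each cycle $O$ of $s$ is infinite, and there are $\xi,\eta\in J$ such
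that, for $x\in O$ and all large $k$, $s^{-k}(x)\in r_\xi$ and
$s^k(x)\in r_\eta$.
\end{enumerate}
The cycle $O$ will be regarded as an edge from $\xi$ to $\eta$. This defines a
graph $\Gamma(s)$ on $J$, with loops and multiple edges. The weave is
\emph{connected} if $\Gamma(s)$ is connected when directions are ignored.
\end{defin}

An edge from $\xi$ to $\eta$ begins with a left half of a row of $r_\xi$ and
ends with a right half of a row of $r_\eta$. Either half determines the edge.
Almost all rows of $r_\xi$ are themselves cycles of $s$. Hence each vertex has
infinitely many loops and only finitely many other edges.

To \emph{cross} two cycles of $s$ is to replace $s$ by $s\circ(x\ y)$, where
$x$ is in one cycle and $y$ is in the other. Crossing a finite cycle with an
infinite one merges them. Crossing a loop at $\xi$ with a loop at $\eta$
replaces them by an edge from $\xi$ to $\eta$ and an edge from $\eta$ to
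$\xi$. No other cycle is affected.

\begin{lemma}\label{l:cut}
Let $\beta<\alpha$. Suppose that $s$ is a connected $\alpha$-weave on
$a_\alpha$, that $t$ is a $\beta$-weave on $a_\beta$ and that $s=^*t$ on
$a_\beta$. If $b=^*a_\alpha\setminus a_\beta$ then there is a connected
$[\beta,\alpha)$-weave $u$ on $b$ such that $u=^*s$ on $b$.
\end{lemma}
\begin{proof}
The permutation $st^{-1}$ almost agrees with $s$ on $b$ and moves only
finitely many points outside $b$. Deleting these points from their cycles
gives a permutation $u$ of $b$ with $u=^*s$ on $b$. It has only finitely many
finite cycles; cross them with an infinite one. Each cycle of $u$ now
eventually follows $s$ in both directions. Since $b\cap r_\xi$ is finite for
$\xi<\beta$, it follows that $u$ is a $[\beta,\alpha)$-weave.

Almost every cycle of $s$ which meets $b$ is a cycle of $u$. So, after
finitely many edges are deleted from the connected graph $\Gamma(s)$, every
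edge touching $[\beta,\alpha)$ is an edge of $\Gamma(u)$. Therefore
$\Gamma(u)$ has finitely many components. Join them by crossing finitely many
pairs of loops.
\end{proof}

\begin{lemma}\label{l:weaves}
There are connected $\alpha$-weaves $s_\alpha$ on $a_\alpha$, for
$\alpha<\omega_1$, such that:
\begin{enumerate}
\item $s_\alpha=^*s_\beta$ on $a_\beta$ whenever $\beta<\alpha$;
\item if $\delta$ is a limit then the restriction of $\Gamma(s_\delta)$ to
$[\beta,\delta)$ is connected for cofinally many $\beta<\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_0$ be empty and let $s_1=\sigma_0$. Given $s_\alpha$ with $\alpha>0$,
Lemma~\ref{l:cut} with $\beta=0$ yields a connected $\alpha$-weave on
$a_{\alpha+1}\cap a_\alpha$ almost equal to $s_\alpha$. To obtain
$s_{\alpha+1}$, extend it by $\sigma_\alpha$ on $r_\alpha$ and cross a loop at
$0$ with a loop at $\alpha$.

If $\delta$ is a limit, let $0=\delta_0<\delta_1<\cdots$ be cofinal in
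$\delta$. The sets
\[
b_i=\bigl(a_\delta\cap(a_{\delta_{i+1}}\cup\{i\})\bigr)\setminus
\bigcup_{j<i}b_j
\]
partition $a_\delta$, and $b_i=^*a_{\delta_{i+1}}\setminus a_{\delta_i}$. By
Lemma~\ref{l:cut} there is a connected $[\delta_i,\delta_{i+1})$-weave $u_i$
on $b_i$ which almost agrees with $s_{\delta_{i+1}}$ there. Choose distinct
loops $O_i$ and $O_i'$ of $u_i$. Obtain $s_\delta$ from $\bigcup_iu_i$ by
crossing $O_i'$ with $O_{i+1}$ for every $i$. At most two values are changed
on each $b_i$, and each $a_\beta$ with $\beta<\delta$ is almost covered by
finitely many $b_i$. So $s_\delta$ is a $\delta$-weave satisfying (1). Its
graph is connected on each $[\delta_i,\delta)$.
\end{proof}

\begin{theor}\label{t:free}
If $\pp=\aleph_1$ then $\Sym/\Fin$ has a maximal Abelian subgroup which is
free Abelian of rank $\aleph_1$.
\end{theor}
\begin{proof}
Let $H\subseteq\Sym$ be generated by $\Fin$, the $s_\alpha$ and the
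$\tau_\xi$. Note that $\sigma_\xi=^*s_{\xi+1}s_\xi^{-1}$ belongs to $H$.
Permutations with almost disjoint supports almost commute. This applies to
$s_\beta$ and $s_\alpha s_\beta^{-1}$ for $\beta<\alpha$, to $\tau_\xi$ and
$s_\alpha\sigma_\xi^{-1}$ for $\xi<\alpha$, to $\tau_\xi$ and $s_\alpha$ for
$\xi\geq\alpha$, and to distinct $\tau_\xi$. Hence $H/\Fin$ is Abelian.

Lemma~\ref{l:plane} assigns to each $\pi$ which almost commutes with all of
$H$ a pair $(m,n)$ of functions from $\omega_1$ to $\Z$. This assignment is a
homomorphism vanishing on $\Fin$. It sends $s_\alpha$ to
$(1_{[0,\alpha)},0)$ and $\tau_\xi$ to $(0,1_{\{\xi\}})$. With $s_0$ omitted,
these pairs are linearly independent. So $H/\Fin$ is free Abelian of rank
$\aleph_1$.

Now fix such a $\pi$, with its pair $(m,n)$. It must be shown that $\pi\in H$.
Call a cycle of $s_\alpha$ \emph{good} if $\pi$ and $s_\alpha$ commute at each
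of its points. Almost all cycles of $s_\alpha$ are good.

\begin{claim}\label{c:edge}
Let $\alpha\geq2$. For almost all $\xi<\alpha$, $n(\xi)=0$ and
$m(\eta)=m(\xi)$ for each neighbour $\eta$ of $\xi$ in $\Gamma(s_\alpha)$.
\end{claim}
\begin{proof}
It suffices to consider $\xi$ at which all edges are good. If $O$ is such an
edge then $\pi(O)$ is a cycle of $s_\alpha$ with the same initial and terminal
vertices. If $O$ ends in row $j$ of $r_\xi$ then $\pi(O)$ ends in row
$j+n(\xi)$, and likewise for the row in which it begins. The edges at $\xi$
which are not loops form a non-empty finite set permuted by $\pi$. Hence
$n(\xi)=0$. It follows that $\pi(O)=O$ for every edge $O$ at $\xi$, and so
$\pi$ agrees on $O$ with a power $s_\alpha^k$. If $O$ joins $\xi$ and $\eta$,
its two ends show that $m(\xi)=k=m(\eta)$.
\end{proof}

By Claim~\ref{c:edge}, $n$ has finite support below each countable ordinal,
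and so it has finite support. Call $\xi>0$ a \emph{jump} if there is no
$\beta<\xi$ such that $m$ is constant on $[\beta,\xi]$. If $\delta<\omega_1$
is a limit then Claim~\ref{c:edge} and Lemma~\ref{l:weaves}(2) show that $m$
is constant on some $[\beta,\delta)$, so the jumps are not cofinal in
$\delta$. Hence there are only finitely many jumps
$\xi_1<\cdots<\xi_l$. By transfinite induction, $m$ is constant on each of
$[0,\xi_1),[\xi_1,\xi_2),\ldots,[\xi_l,\omega_1)$. After multiplying $\pi$ by
a member of $H$, it may therefore be assumed that $n=0$ and that $m$ is
constant.

If this constant is not $0$ then each $r_\xi$ contains an infinite set of the
form $\{\pi^k(x_\xi):k\geq0\}$. Two of the uncountably many $x_\xi$ are equal,
contradicting almost disjointness. So $m=0$. Then $\pi$ fixes almost every
point of each cycle of $s_\alpha$, and hence every point of each good cycle.
Consequently $\supp(\pi)\cap a_\alpha$ is finite for every $\alpha$. Since the
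tower has no pseudointersection, $\pi\in\Fin$.
\end{proof}

\begin{corol}
$\ASF=\aleph_1$ if and only if $\pp=\aleph_1$. If $2^{\aleph_0}\leq\aleph_2$
then $\ASF=\pp$.
\end{corol}
\begin{proof}
Combine Proposition~\ref{p:low} and Theorem~\ref{t:free}.
\end{proof}

\begin{corol}
Each of $\ASF<\mathfrak h$ and $\ASF<\operatorname{add}(\mathcal N)$ is
consistent. It is also consistent that $\aleph_1<\mathfrak a$ and $\Sym/\Fin$
has a torsion free maximal Abelian subgroup of size $\aleph_1$.
\end{corol}
\begin{proof}
In the Mathias model $\pp=\aleph_1<\mathfrak h=\mathfrak a$. A finite support
iteration of amoeba forcing, of length $\omega_2$ over a model of CH, gives
$\pp=\mathfrak s=\aleph_1<\operatorname{add}(\mathcal N)$ by \cite{IS}.
\end{proof}

\section{Subgroups of bounded exponent}
The subgroup built in the Laver model in \cite{SS} comes from involutions,
whereas Section~3 depends on infinite cycles. It will now be shown that a
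tower also suffices in the torsion case.

Let $K$ be a non-trivial finite Abelian group, written multiplicatively.
Replacing $K$ by $K\times K$ does not change $\bigoplus_{\omega_1}K$, so
assume that $q=|K|\geq3$. Fix distinct $c,d\in K\setminus\{1\}$. Each countable
ordinal will be given an action of $K$ on $\N$. The actions are built
simultaneously in $\omega$ stages, and at each stage the ordinals fall into
finitely many types. The first lemma describes a single stage.

\begin{defin}
Let $N$ be a finite set, whose members are called \emph{nodes}, and let $\wl$
be a relation contained in a strict linear ordering of $N$. A \emph{clique} is
a set linearly ordered by $\wl$. Put $(\tau)=\{\rho:\rho\wl\tau\}$ and
$[\tau]=(\tau)\cup\{\tau\}$. The relation is a \emph{frame} if every $(\tau)$
is a clique. In this case the largest member of a non-empty $(\tau)$ is
denoted by $\tau^-$, so that $(\tau)\subseteq[\tau^-]$.
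\end{defin}

\begin{defin}
A \emph{system} assigns to each node $\tau$ a finite set $B_\tau\subseteq\N$
and a free action of $K$ on it, written $x\mapsto z_\tau(x)$ for $z\in K$. For
$C\subseteq N$, a \emph{$C$-cell} is a set, invariant under the actions of all
nodes in $C$, on which these actions commute and together give a free
transitive action of $K^C$. The $\emptyset$-cells are the singletons. If
$f\in K^N$ and $x$ lies in a $\supp(f)$-cell, this action defines $f\cdot x$.

Given a frame $\wl$, a system is a \emph{$\wl$-condition} if, for each $\tau$:
\begin{enumerate}
\item $q^{|[\tau]|}$ divides $|B_\tau|$;
\item if $(\tau)\neq\emptyset$ then $B_\tau\subseteq B_{\tau^-}$ and
$B_{\tau^-}\setminus B_\tau$ is a union of $(\tau)$-cells.
\end{enumerate}
One system \emph{$\wl$-extends} another if it extends each action and the
points added to each $B_\tau$ form a union of $[\tau]$-cells.
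\end{defin}

Distinct $C$-cells are disjoint, and each is a union of $C'$-cells for
$C'\subseteq C$. Induction on $\tau$ shows that, in a condition,
\begin{equation}\label{e:nest}
\text{if $\rho\in[\tau]$ then $B_\tau$ is an invariant subset of $B_\rho$.}
\end{equation}

\begin{notat}
Until the end of the proof of Lemma~\ref{l:stage}, fix frames
${\wl}\subseteq{\bl}$ on $N$ and a linear ordering $<$ containing both. Fix
also $n\in\N$ and a $\wl$-condition $g^0$ whose sets $B_\tau^0$ are contained
in $n$. Unless stated otherwise, the preceding notions refer to $\wl$. For
$S\subseteq N$ and a system extending $g^0$ the following terms will be used.
\begin{itemize}
\item Two distinct nodes are \emph{independent} if they are not related by
$\bl$. The set $S$ is \emph{wide} if it contains two disjoint independent
pairs.
\item An \emph{$S$-path} is a finite sequence of integers, all at least $n$,
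each obtained from the one before by some $z_\sigma$ with $\sigma\in S$.
\item The system is \emph{open} if, for all independent $\sigma,\tau$ and all
$x\geq n$, some $\{\sigma,\tau\}$-path leads from $x$ to a point outside
$B_\sigma\cap B_\tau$.
\item A permutation $\pi$ \emph{respects} $S$ if the actions of the nodes
$\sigma\in S$ extend to actions on $\N$ such that
$\pi(z_\sigma(x))=z_\sigma(\pi(x))$ for all $x\geq n$ and $z\in K$.
\item An element $f\in K^N$ is \emph{$S$-central} if $\supp(f)\cup\{\sigma\}$
is a clique for each $\sigma\in S$.
\end{itemize}
\end{notat}

Suppose that $\pi$ respects $S$, $f$ is $S$-central, $\sigma\in S$ and
$x\in B_\sigma\setminus n$. Then
\begin{equation}\label{e:move}
\pi(x)=f\cdot x\quad\text{implies}\quad
\pi(z_\sigma(x))=f\cdot z_\sigma(x)\text{ for all }z\in K.
\end{equation}
Indeed, if $\rho$ is the largest node of $\supp(f)\cup\{\sigma\}$ then
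$x\in B_\rho\setminus B_\rho^0$. So $x$ lies in a $[\rho]$-cell, and there $f$
commutes with $z_\sigma$.

\begin{lemma}\label{l:stage}
There is a $\bl$-condition which $\wl$-extends $g^0$, has $n\subseteq B_\tau$
for all $\tau$, and satisfies the following, where
$E=\{z_\tau(u):u<n,\ z\in K,\ \tau\in N\}\setminus n$.
\begin{enumerate}
\item It is open.
\item If $u\in n\setminus B^0_\tau$, $f\in K^{[\tau]}$ and $f(\tau)\neq1$ then
$f\cdot u\geq n$.
\item If $S$ is wide then any two points of $E$ are joined by an $S$-path.
\item If $S$ is wide, $\pi$ respects $S$, $x\in E$ and $\pi(x)\in E\cup n$
then $\pi(x)=f\cdot x$ for some $S$-central $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition $g^0$ is open. It will be extended finitely many times by two
operations, each of which again yields an open $\wl$-condition.

\emph{Attaching a piece.} Let $W$ be the group generated by copies $K_\tau$ of
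$K$, subject to $K_\rho$ commuting with $K_\tau$ when $\rho\wl\tau$. Let $W_C$
be generated by the copies indexed by $C$. Sending the other copies to $1$ is
a retraction onto $W_C$. It shows that $W_C=K^C$ if $C$ is a clique, and that
$W_{\{\sigma,\tau\}}=K_\sigma*K_\tau$ if $\sigma,\tau$ are distinct and
unrelated. Given $\tau$ and a finite $Q$ with
$W_{(\tau)}\subseteq Q\subseteq W$, define by downward recursion on
$\rho<\tau$
\[
Q_\rho=W_{[\rho]}\cdot\Bigl(Q\cup\bigcup_{\rho<\rho'<\tau}Q_{\rho'}\Bigr).
\]
Identify $Q\cup\bigcup_\rho Q_\rho$ with a set of integers, all at least $n$,
not used so far. Add $Q_\rho$ to $B_\rho$, with $K_\rho$ acting by left
multiplication. This is a \emph{piece below} $\tau$, and its \emph{base} is
the $(\tau)$-cell $W_{(\tau)}$. The sets $Q_\rho$ are nested and each is a
union of $[\rho]$-cells, so the result is a condition. It is open because the
piece is finite while independent nodes generate an infinite subgroup of $W$.

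\emph{Joining cells.} Let $x_z$, for $z\in K$, lie in $q$ distinct
$(\tau)$-cells disjoint from $B_\tau$. To \emph{join} these cells at $\tau$,
add them to $B_\tau$ and put $z'_\tau(f\cdot x_z)=f\cdot x_{z'z}$ for
$f\in K^{(\tau)}$. This adds one $[\tau]$-cell and gives a condition. At least
one of the cells will always be the base of a piece below $\tau$ which meets
$B_\tau$ only in that base. Openness is then preserved, as follows. Let
$\sigma$ be independent of $\tau$. A path ending in the new cell can be
continued to a point $v$ of that base. Either $v\notin B_\sigma$, or
$c_\sigma(v)$ lies in the piece but outside its base, and so is not in
$B_\tau$.

In the first three steps below, one or two cells of a join are prescribed, and
the others are the bases of separate new pieces. This is possible because
$q\geq3$. By induction on $\tau$, any point can be put into $B_\tau$ by joins
with one prescribed cell, without changing the nodes above $\tau$: first put
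it into $B_{\tau^-}$, if $\tau^-$ exists, and then join its $(\tau)$-cell if
necessary. In particular, a point outside $B_\tau$ can be \emph{prepared for}
$\tau$, that is, placed in a $(\tau)$-cell disjoint from $B_\tau$.

\emph{Step 1.} Put every $u<n$ into every $B_\tau$ in this way. This secures
(2) and determines $E$.

Each instance of (3) or (4), once secured, persists in all extensions. So it
suffices to treat one wide $S$ and one pair of points at a time. Let
$\gamma=\max S$ and choose independent $\sigma<\tau$ in
$S\setminus\{\gamma\}$. For $x\geq n$ let $R(x)$ be the set of points reached
from $x$ by $\{\sigma,\tau\}$-paths. By openness $R(x)$ has a point missing
from $B_\sigma$ or $B_\tau$, and putting it there enlarges $R(x)$. So $R(x)$
can be made arbitrarily large without changing $B_\gamma$.

\emph{Step 2.} Given $x,x'\in E$, obtain $u\in R(x)\setminus B_\gamma$ and
prepare it for $\gamma$. Then obtain $u'\in R(x')$ outside $B_\gamma$ and
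outside the cell of $u$, and prepare it too. Join at $\gamma$ so that
$c_\gamma(u)=u'$. This secures (3).

\emph{Step 3.} Say that $(x,y)$ is \emph{excluded} if no permutation
respecting $S$ sends $x$ to $y$.

\begin{claim}\label{c:excl}
If $u\geq n$, and $u$ and $v$ lie in distinct $(\gamma)$-cells disjoint from
$B_\gamma$, then $(u,v)$ is excluded in some extension obtained by the two
operations.
\end{claim}
\begin{proof}
Do the following for $z=c$ and then for $z=d$. Attach a piece below $\tau$
with $Q=W_{(\tau)}\cup W_{(\tau)}c_\sigma$, and let $p_z$ be its point $1$.
Join these two cosets at $\tau$ so that $z_\tau(p_z)=c_\sigma(p_z)$, and
prepare $p_z$ for $\gamma$. The points $u,v,p_c,p_d$ now lie in distinct
$(\gamma)$-cells disjoint from $B_\gamma$. By two joins, arrange that
$c_\gamma(u)=p_c$ and $c_\gamma(v)=p_d$. If $\pi$ respects $S$ and $\pi(u)=v$
then $\pi(p_c)=p_d$. Hence $c_\tau(p_d)=c_\sigma(p_d)=d_\tau(p_d)$,
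contradicting freeness.
\end{proof}

Let $x\in E$ and $y\in E\cup n$. Obtain $R\subseteq R(x)$ with
$|R|>2|B_\gamma|$. For each $u\in R$ choose a word in $K_\sigma$ and $K_\tau$
which describes a path from $x$ to $u$. Without changing $B_\gamma$, extend so
that this word can be applied to $y$, and call the result $v_u$. Any $\pi$
which respects $S$ and sends $x$ to $y$ sends $u$ to $v_u$. If $u\mapsto v_u$
is not injective then $(x,y)$ is excluded. Otherwise choose $u$ such that
neither $u$ nor $v=v_u$ is in $B_\gamma$, and prepare both for $\gamma$.

If their cells differ, Claim~\ref{c:excl} excludes $(u,v)$ and hence $(x,y)$.
If not, $v=f\cdot u$ for some $f\in K^{(\gamma)}$. If $f$ is $S$-central then
applying \eqref{e:move} along the path from $u$ back to $x$ gives (4) for the
permutations sending $x$ to $y$.

In the remaining case there are distinct unrelated nodes $\nu\in\supp(f)$ and
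$\xi\in S$. Then $\xi\notin[\gamma]$, so $\xi<\gamma$. The retraction onto
$K_\nu*K_\xi$ shows that the cosets $W_{(\gamma)}$, $W_{(\gamma)}c_\xi$ and
$W_{(\gamma)}c_\xi f$ are distinct. Attach a piece below $\gamma$ with $Q$
their union, and join so that $c_\gamma(u)$ is the point $1$ of this piece.
Then $c_\gamma(v)$ is its point $f$. A permutation which respects $S$ and
sends $u$ to $v$ must therefore send the point $c_\xi$ to the point
$c_\xi f$. Exclude this pair by Claim~\ref{c:excl}. This secures (4).

\emph{Step 4.} It remains to obtain a $\bl$-condition. Write $(\tau)^*$ and
$\tau^*$ for the analogues of $(\tau)$ and $\tau^-$ with respect to $\bl$.
Pieces will now be formed using $\bl$. The arguments about both operations
still apply, since ${\wl}\subseteq{\bl}$ and independence was defined by
$\bl$.

Let $X$ be the union of the present sets $B_\tau$. Treat the nodes in
increasing order, maintaining that the treated nodes form a $\bl$-condition,
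that their sets contain $X$, and that the other nodes are unchanged. To treat
$\tau$, let $Y$ be the current $B_{\tau^*}$, or $X$ if $(\tau)^*=\emptyset$.
Then $B_\tau\subseteq Y$. By \eqref{e:nest} for $\bl$, the set $Y$ is an
invariant subset of $B_\rho$ for each $\rho\in(\tau)$. So $Y\setminus B_\tau$
is a union of $(\tau)$-cells. If $l=|(\tau)^*|$ then $q^l$ divides $|Y|$.

Attach enough pieces below $\tau$ that the union $P$ of their bases satisfies
$|P|\geq|Y|$ and $q^{l+1}$ divides $|Y\cup P|$. The number of $(\tau)$-cells
in $(Y\cup P)\setminus B_\tau$ is a multiple of $q$, and at least half of them
lie in $P$. Divide them into groups of $q$, each with a cell in $P$, and join
each group at $\tau$. Now $B_\tau=Y\cup P$. If $\tau^*$ exists then
$B_{\tau^*}\setminus B_\tau$ is a union of $(\tau)^*$-cells of the new pieces,
as required.
\end{proof}

The frames will come from a tower $\{T_\alpha\}_{\alpha<\omega_1}$. The finite
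sets used to define them are patterned on those derived from Todor\v{c}evi\'c's
function $\rho$ \cite{To}, and the use of the tower is in the spirit of
\cite{TV}.

Enumerate each $\alpha<\omega_1$ in type at most $\omega$. By recursion on
$\alpha$, let $D_k(\alpha)$ be the longest initial segment $D$ of this
enumeration such that $|D|\leq k$ and:
\begin{enumerate}
\item[(a)] if $\gamma<\beta$ are in $D$ then $\gamma\in D_k(\beta)$;
\item[(b)] if $\beta\in D$ and $j\geq k$ then
$0<|T_\alpha\cap j|<|T_\beta\cap j|$ and $\max(T_\alpha\cap j)\in T_\beta$.
\end{enumerate}
By induction on $\alpha$, these sets increase with $k$ and have union
$\alpha$. Define recursively
\[
t_k(\alpha)=\Bigl(T_\alpha\cap(k+1),\
\bigl\langle t_k[D_j(\alpha)]:j\leq k+1\bigr\rangle\Bigr)
\]
and let $N_k=t_k[\omega_1]$. Let the $\wl_k$-predecessors of $t_k(\alpha)$ be
the members of $t_k[D_k(\alpha)]$, and let its $\bl_k$-predecessors be the
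members of $t_k[D_{k+1}(\alpha)]$.

The number $|T_\alpha\cap(k+1)|$ is at most $k+1$ and strictly increases on
passing from $\alpha$ to a member of $D_{k+1}(\alpha)$. Downward induction on
this number shows that $N_k$ is finite. Together with (a), the strict increase
also shows that ${\wl_k}\subseteq{\bl_k}$ are frames and that $t_k$ is
injective on $D_{k+1}(\alpha)\cup\{\alpha\}$. Finally, $t_k(\alpha)$ can be
computed recursively from $t_{k+1}(\alpha)$. The resulting \emph{projection}
from $N_{k+1}$ to $N_k$ maps the $\wl_{k+1}$-predecessors of a node
bijectively, and in order, onto the $\bl_k$-predecessors of its image. Hence a
$\bl_k$-condition pulls back to a $\wl_{k+1}$-condition.

\begin{lemma}\label{l:wide}
If $S\subseteq\omega_1$ is uncountable then $t_k[S]$ is wide for all large
$k$.
\end{lemma}
\begin{proof}
Any uncountably many members of the tower have finite intersection. Choose $m$
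with $\bigcap_{\alpha\in S}T_\alpha\subseteq m$, and then an uncountable subset
of $S$ on which $\min(T_\alpha\setminus m)$ is constant. Adding finitely many
members of $S$ to it gives $S'$ with
$\bigcap_{\alpha\in S'}T_\alpha\subseteq m$. For all large $k$, every
$T_\alpha$ with $\alpha\in S'$ meets $[m,k]$. If $t_k[S']$ were then a
$\bl_k$-clique, with largest member $t_k(\alpha)$, condition (b) would put
$\max(T_\alpha\cap(k+1))\geq m$ into $T_\beta$ for every $\beta\in S'$. So
$t_k[S]$ contains an independent pair for all large $k$.

Since the $T_\alpha$ are distinct, there is $i$ such that both
$\{\alpha\in S:i\in T_\alpha\}$ and $\{\alpha\in S:i\notin T_\alpha\}$ are
uncountable. Their images under $t_k$ are disjoint for $k\geq i$. Apply the
preceding paragraph to each.
\end{proof}

\begin{theor}
If $\pp=\aleph_1$ and $K$ is a non-trivial finite Abelian group then
$\Sym/\Fin$ has a maximal Abelian subgroup isomorphic to
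$\bigoplus_{\omega_1}K$.
\end{theor}
\begin{proof}
Begin with $n_0=0$ and the empty system on $N_0$. Given a $\wl_k$-condition
whose sets are contained in $n_k$, apply Lemma~\ref{l:stage} to obtain a
$\bl_k$-condition $g_k$ and a set $E_k$. Choose $n_{k+1}>n_k$ containing all
sets of $g_k$, pull $g_k$ back to $N_{k+1}$ and continue. Below, (1)--(4) are
the conclusions of Lemma~\ref{l:stage}.

For each $\alpha$, the actions of the nodes $t_k(\alpha)$ increase to an
action $x\mapsto z_\alpha(x)$ of $K$ on $\N$. If
$F\subseteq D_k(\alpha)\cup\{\alpha\}$ then every $x\geq n_k$ lies in a cell
on which the actions indexed by $F$ give a free action of $K^F$. So these
actions embed $\bigoplus_{\omega_1}K$ in $\Sym/\Fin$. For
$e\in\bigoplus_{\omega_1}K$ let $h_e$ be the corresponding product of
permutations, taken in some fixed order.

If $t_k[S]$ is wide then (1) and (2) show the following.
\begin{itemize}
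\item[$(*)$] From any point of $[n_k,n_{k+1})$ a $t_k[S]$-path in this
interval leads to a point $u$ which, for some $\alpha\in S$, is not in the set
$B_{t_k(\alpha)}$ of $g_k$. Moreover $c_\alpha(u)\in E_{k+1}$.
\end{itemize}

\begin{claim}\label{c:inv}
If $z_\alpha(Y)=^*Y$ for all $z$ and $\alpha$ then $Y$ is finite or cofinite.
\end{claim}
\begin{proof}
There are an uncountable $S$ and $k_0$ such that the actions indexed by $S$
preserve the characteristic function of $Y$ at all points $x\geq n_{k_0}$. By
Lemma~\ref{l:wide}, $(*)$ and (3), for all large $k$ this function is constant
on $[n_k,n_{k+1})\cup E_{k+1}$. Consecutive sets of this form overlap.
\end{proof}

Let $\pi$ almost commute with every $z_\alpha$. Choose an uncountable $S$ and
$k_0$ such that $\pi$ and $\pi^{-1}$ commute with the actions indexed by $S$
at all points $x\geq n_{k_0}$, and such that $t_k[S]$ is wide for $k\geq k_0$.
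For $k\geq k_0$, call $f$ a \emph{witness at $k$} if $f$ is $t_k[S]$-central
and, in $g_k$, $\pi(x)=f\cdot x$ for some $x\in[n_k,n_{k+1})$.

There is no harm in replacing $\pi$ by $\pi^{-1}$, and this allows a witness
to be found. Choose $k\geq k_0$ and $x\in[n_k,n_{k+1})$ with $\pi(x)\leq x$,
inverting $\pi$ if necessary. Follow $(*)$ from $x$ into $E_{k+1}$, applying
the same permutations to $\pi(x)$. When one of the two points first leaves
$n_{k+1}$, it lies in $E_{k+1}$ and the other lies in $E_{k+1}\cup n_{k+1}$.
Now (4) gives a witness at $k+1$ for $\pi$ or for $\pi^{-1}$. Assume that it
is for $\pi$.

If $\supp(e)\subseteq D_k(\alpha)$ and $j\geq k$, let $t_j(e)$ denote the copy
of $e$ on $t_j[D_k(\alpha)]$.

\begin{claim}\label{c:next}
If $f$ is a witness at $k$ then there are $\alpha\in S$ and
$e\in K^{D_k(\alpha)}$ such that $f=t_k(e)$ and $t_{k+1}(e)$ is a witness at
$k+1$.
\end{claim}
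\begin{proof}
By \eqref{e:move} there are $u$ and $\alpha$ as in $(*)$ with
$\pi(u)=f\cdot u<n_{k+1}$. Each $\nu\in\supp(f)$ has $u\in B_\nu$, so
centrality and \eqref{e:nest} force $\nu\wl_kt_k(\alpha)$. Hence $f=t_k(e)$
for some $e\in K^{D_k(\alpha)}$.

Now work in $g_{k+1}$ and put $\tau=t_{k+1}(\alpha)$. The point $u$ lies in a
$[\tau]$-cell and $\pi(u)=t_{k+1}(e)\cdot u$. The point $x=c_\alpha(u)$ is in
$E_{k+1}$, and $\pi(x)=c_\alpha(\pi(u))$ is in $E_{k+1}\cup n_{k+1}$. By (4),
$\pi(x)=f'\cdot x$ for a witness $f'$ at $k+1$. By \eqref{e:move},
$\pi(u)=f'\cdot u$. If $\supp(f')\not\subseteq(\tau)$ then the largest node
$\rho$ of $\supp(f')$ has $\tau\in[\rho]$. In that case $u$ was not in
$B_\rho$ at the start of stage $k+1$, and (2) gives the contradiction
$\pi(u)\geq n_{k+1}$. So $\supp(f')\subseteq(\tau)$, and $f'=t_{k+1}(e)$
because the action on the cell of $u$ is free.
\end{proof}

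Apply Claim~\ref{c:next} to a witness at some $k_1$, obtaining $\alpha^*$ and
$e^*$. It will be shown by induction that $t_k(e^*)$ is a witness at every
$k\geq k_1$. Given this for $k$, the claim provides $e$ such that
$t_k(e)=t_k(e^*)$ and $t_{k+1}(e)$ is a witness. Let $\beta\in\supp(e)$ and
$\beta^*\in\supp(e^*)$ satisfy $t_k(\beta)=t_k(\beta^*)$. By centrality,
$t_{k+1}(\beta)$ and $t_{k+1}(\alpha^*)$ are equal or related by $\wl_{k+1}$.
Their projections satisfy $t_k(\beta)\bl_kt_k(\alpha^*)$, so
$t_{k+1}(\beta)\wl_{k+1}t_{k+1}(\alpha^*)$. The projection is injective on the
$\wl_{k+1}$-predecessors of a node, so $t_{k+1}(\beta)=t_{k+1}(\beta^*)$. Thus
$t_{k+1}(e)=t_{k+1}(e^*)$, completing the induction.

It follows that $Y=\{x:\pi(x)=h_{e^*}(x)\}$ is infinite. Both permutations
almost commute with every $z_\alpha$, so Claim~\ref{c:inv} applies to $Y$.
Hence $\pi=^*h_{e^*}$.
\end{proof}

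\section{It is possible that $\pp<\ASF$}
This section applies the ultrapower method with which Shelah \cite{Sh} made
$\mathfrak a$ large; see also \cite{Br}. The preservation of a non-meagre set
is a standard argument \cite{BJ}.

Let $U$ be a non-principal $\kappa$-complete ultrafilter on a measurable
cardinal $\kappa$, and let $j:V\to M$ be the ultrapower embedding. Names for
reals are always taken to be given by countably many maximal antichains. The
\emph{average} of a sequence $\{\dot x_\eta\}_{\eta<\kappa}$ of $\Poset$-names
is the $j(\Poset)$-name which it represents in $M$.

\begin{lemma}[Shelah]\label{l:ult}
If $\Poset$ is ccc then so is $j(\Poset)$, and $j$ embeds $\Poset$ completely
in it. Every $j(\Poset)$-name $\dot x$ for a real is the average of some
$\{\dot x_\eta\}_{\eta<\kappa}$. Let $R$ be a Borel relation coded in $V$, let
$p\in\Poset$ and let $\dot y$ be a $\Poset$-name for a real. Identifying
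$\Poset$ with its image, $p$ forces $R(\dot x,\dot y)$ if and only if
$\{\eta:p\Vdash R(\dot x_\eta,\dot y)\}\in U$.
\end{lemma}
\begin{proof}
Since $M$ is closed under $\omega_1$-sequences, $j(\Poset)$ is ccc in $V$, and
its antichains and names for reals belong to $M$. A maximal antichain $I$ of
$\Poset$ is countable, so $j[I]=j(I)$ is maximal in $j(\Poset)$. For the same
reason $j(\dot y)$ is the image of $\dot y$. The last assertion follows from
{\L}o\'s's theorem and the absoluteness of Borel relations.
\end{proof}

\begin{theor}\label{t:con}
Let $\kappa$ be measurable and let $\kappa<\mu<\lambda$ be regular cardinals
with $\lambda^{<\mu}=\lambda$. Then some ccc partial order forces that
\[
\pp=\operatorname{non}(\mathcal M)=\mu<\lambda=\ASF=2^{\aleph_0}.
\]
\end{theor}
\begin{proof}
Define a chain $\{\Poset_\xi\}_{\xi\leq\lambda}$ of partial orders, each
completely embedded in the later ones, taking unions at limits. Let $\Poset_0$
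add Cohen reals $c_i\in2^\omega$ for $i<\mu$. For even $\xi$ let
$\Poset_{\xi+1}=j(\Poset_\xi)$. For odd $\xi$ let
$\Poset_{\xi+1}=\Poset_\xi*\dot{\mathbb Q}_\xi$, where $\dot{\mathbb Q}_\xi$
is the usual $\sigma$-centred order, of size less than $\mu$, adding a
pseudointersection to a given filter base of fewer than $\mu$ infinite sets.

This is equivalent to a finite support iteration of ccc orders, so
$\Poset_\lambda$ is ccc. Each $\Poset_\xi$ has size at most $\lambda$, so
$2^{\aleph_0}\leq\lambda$ in the extension. Any fewer than $\lambda$ names for
reals are $\Poset_\xi$-names for some $\xi<\lambda$. The usual bookkeeping
therefore ensures that $\pp\geq\mu$.

For a function $g$ which assigns to each $s\in2^{<\omega}$ a finite extension
of $s$, let $O_g$ be the set of reals extending some $g(s)$. Every dense open
set contains some $O_g$.

\begin{claim}
For each $\xi\leq\lambda$ and each such $g$ in the extension by $\Poset_\xi$,
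the set $\{i:c_i\notin O_g\}$ is bounded in $\mu$.
\end{claim}
\begin{proof}
Proceed by induction on $\xi$. For $\xi=0$, the function $g$ depends on only
countably many of the $c_i$. At an ultrapower step, write $\dot g$ as the
average of names $\dot g_\eta$ for such functions. By the induction hypothesis
and the ccc, each $\dot g_\eta$ has a bound $i_\eta<\mu$ forced by all
conditions. By Lemma~\ref{l:ult}, $\sup_{\eta<\kappa}i_\eta<\mu$ is a bound
for $\dot g$. No reals appear at limits of uncountable cofinality.

In the remaining cases, a counterexample yields an earlier model in which one
condition $p$ of the quotient forces $c_i\notin O_{\dot g}$ for unboundedly
many $i$. At a successor step this is because the iterand has size less than
$\mu$. At a limit of countable cofinality it is because, for unboundedly many
$i$, this statement is forced by a member of the generic filter lying in one
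fixed earlier $\Poset_\zeta$. In that earlier model, choose a decreasing
sequence below $p$ deciding all values of $\dot g$, and let $g'$ be the
function so decided. Then $c_i\notin O_{g'}$ for unboundedly many $i$,
contradicting the induction hypothesis.
\end{proof}

So $\{c_i:i<\mu\}$ is not meagre in the final model, and
$\mu\leq\pp\leq\operatorname{non}(\mathcal M)\leq\mu$.

By Proposition~\ref{p:low} it remains to show that no Abelian subgroup $H$ of
size $\nu$, with $\mu\leq\nu<\lambda$, is maximal. Let
$\{\dot h_i\}_{i<\nu}$ name representatives of the distinct members of $H$.
Let $p$ be a condition in the generic filter forcing that they are
permutations which almost commute, and that no two are almost equal. Choose an
even $\xi<\lambda$ such that $p\in\Poset_\xi$ and all the $\dot h_i$ are
$\Poset_\xi$-names. Let $\dot h$ be the average of
$\{\dot h_\eta\}_{\eta<\kappa}$, a $\Poset_{\xi+1}$-name. By
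Lemma~\ref{l:ult}, $p$ forces that $\dot h$ is a permutation which almost
commutes with each $\dot h_i$ and is almost equal to none of them. Hence $H$
is not maximal.
\end{proof}

\section{Questions}
The constructions of Sections~3 and~4 both use that the proper initial
segments of a tower are countable. In the model of Theorem~\ref{t:con}, on the
other hand, $\pp$ lies above a cardinal which was measurable in the ground
model.

\begin{quest}
Does $\pp=\aleph_2$ imply that $\ASF=\aleph_2$? Does the consistency of
$\pp<\ASF$ require a large cardinal?
\end{quest}

\begin{quest}
Is it consistent that $\pp<\ASF<\mathfrak a$?
\end{quest}

\end{document}
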